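# Simpler Constructions of Mutually Orthogonal Latin Squares (MOLS) at 33 Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(n)$ be the largest number of mutually orthogonal Latin squares of order $n$. Rosin recently improved the lower bound on $N(n)$ at 33 orders between 22 and 494, using computer-found objects and exhaustive verification. We give a shorter proof of all 33 bounds. At 25 orders it is small enough to have been checked entirely by hand. At the other eight we use Rosin's certificates without essential change. A highlight is order 486, where one polynomial and twelve ternary digits replace a table of 132 vectors.

## 1. Introduction

A *Latin square* of order $n$ is an $n\times n$ array in which every row and column is a permutation of the same $n$ symbols. Two such squares are *orthogonal* if no two cells carry the same ordered pair of symbols. Finite fields give $N(q)=q-1$ for prime powers $q$. At most other orders the known bounds are far apart.

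Rosin [R] improved the lower bound at 33 orders. Among these is $N(22)\ge4$, the last missing case of $N(n)\ge4$ for $n>10$. We know of no other proof of these bounds.

The methods of [R], which we keep, are difference matrices, their lifting by affine subspaces (Abel and Cheng [AC]), and point sets in projective planes (Bose, Shrikhande and Parker [BSP], Greig [G]). We simplify the objects to which they are applied.

* Order 482 follows from orders 50 and 54 by a theorem of Wilson. No André plane is needed.
* Orders 162 and 486 get new cyclic constructions from the ternary Golay code. These need five column pairs and one column pair to be checked, respectively, in place of 55 each.
* Orders 78 and 92 come from one formula and a sequence of seven numbers each.
* Short counting arguments and character sums replace the enumeration of the lines of eleven planes.
* Symmetries present in Rosin's tables shorten the data at orders 50, 54, 74, 80 and 98.

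## 2. Results

**Theorem 2.1 (Rosin).** *For each entry $n\,(k)$ in the following table, $N(n)\ge k$.*

| Orders and bounds | Construction | Section |
|---|---|---|
| 45 (7), 72 (8), 80 (10), 96 (11), 144 (14), 192 (9), 288 (17), 324 (11) | Lifted difference matrix | 5 |
| 50 (7), 98 (7) | Lifted binary array | 6 |
| 54 (9), 162 (9), 486 (9) | Golay code | 7 |
| 482 (7) | Wilson's theorem | 8 |
| 22 (4), 60 (6), 74 (6), 85 (7), 90 (8) | Orbits of seed rows | 9 |
| 78 (7), 92 (7) | Relative difference matrix | 10 |
| 225 (9) | Triangular maps | 11 |
| 175 (7), 183 (7), 207 (9), 328 (9), 335 (9), 427 (12), 430 (11), 442 (11), 456 (11), 469 (11), 494 (11) | Projective plane | 12 |

## 3. AI usage, sources and verification

This paper was written by a language model, without running any program.

The data at orders 78, 92, 162, 207, 335, 430, 442 and 486 were worked out afresh, within the families of constructions used in [R]. Some of the resulting point sets may be equivalent to Rosin's. All other data are Rosin's, often in new coordinates. No lemma of [R] is assumed.

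Every finite check in Sections 6–12 was done by hand. **The eight orders of Section 5 are not substantially simplified.** Their certificates are printed in full, with the condition they satisfy. Exhaustive machine verification of them is reported in [R], and I repeated only samples of it.

## 4. Common representations and algorithms

Indices start at zero. The integer $\sum a_ip^i$ labels the vector $(a_0,a_1,\ldots)$ over $\mathbb F_p$, or the field element $\sum a_i\theta^i$. In $\mathbb F_{16}$ we take $\theta^4=\theta+1$. In a field of odd order, $\chi$ is the quadratic character, with $\chi(0)=0$.

An array with $w$ columns *covers* a set of ordered pairs if any two columns show each of these pairs once, and no other pair. An *orthogonal array* (OA) covers all pairs of its $n$ symbols. Reading two columns as cell addresses turns it into $w-2$ MOLS.

Over $\mathbb F_s$, the rows $(u+a_iv)_i$ with distinct $a_i$ form an OA, and $v$ may be appended as one more column. So an OA exists for prime powers $s\ge w-1$. If $s\ge w$, the rows $(u+a_iv)_i$ with $v\ne0$ cover the pairs of distinct symbols.

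**Lemma 4.1 (Filling).** *Suppose an array covers exactly the pairs that lie in none of certain sets, called holes. Suppose each hole has size 1 or a prime power at least $w-1$, and the holes are disjoint except that several may share one symbol $\infty$. Then the array extends to an OA.*

*Proof.* Put an OA on each hole. If the hole contains $\infty$, permute the symbols in each column so that this OA contains the row $(\infty,\ldots,\infty)$. Keep only one copy of that row. ∎

The *differences* of two columns are taken over the rows in which both entries are group elements.

**Lemma 4.2 (Development).** *Let $G$ be an abelian group of order $m$, and consider an array with $w$ columns.*

*(a) If its entries lie in $G$ and the differences of any two columns list $G$ once, then $N(m)\ge w-1$.*

*(b) Allow also $h$ new symbols, each appearing once per column, with at most one per row. If the differences again list $G$ once, and $h$ is 1 or a prime power at least $w-1$, then $N(m+h)\ge w-2$.*

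*(c) If its entries lie in $G$ and the differences list $G\setminus K$ once, where $K$ is a subgroup and $|K|+1$ is a prime power at least $w-1$, then $N(m+1)\ge w-2$.*

*Proof.* Translate every row by every element of $G$, fixing the new symbols. A pair of group elements then appears as often as its difference did. In (a), append the index of the original row as a further column. In (b), each pair of a new symbol and a group element appears once, and the new symbols form the only hole. In (c), the holes are the cosets of $K$, each enlarged by a common symbol $\infty$. Apply Lemma 4.1. ∎

**Lemma 4.3 (Lifting; compare [AC, R]).** *Let $X,V$ be finite vector spaces, let $H$ be a "coarse" array with $w$ columns over a finite set $S$, and let $c_{t,i}\in V$ be "offsets".*

*(a) Let $A_{i,h}:X\to V$ be linear maps. For all $i\ne j$ and $h,h'\in S$, suppose that $x\mapsto(A_{i,h}x,A_{j,h'}x)$ is injective. Suppose also that the pairs $(c_{t,i},c_{t,j})$ with $(H_{t,i},H_{t,j})=(h,h')$ represent each coset of its image once. Then $N(|S||V|)\ge w-2$.*

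*(b) Let $S$ be an abelian group and $M_i:X\to V$ linear maps. For all $i\ne j$ and $h\in S$, suppose that $M_i-M_j$ is injective. Suppose also that the vectors $c_{t,i}-c_{t,j}$ with $H_{t,i}-H_{t,j}=h$ represent each coset of its image once. Then $N(|S||V|)\ge w-1$.*

*Proof.* In (a), form a row $(H_{t,i},A_{i,H_{t,i}}x+c_{t,i})_i$ for every $t$ and $x$. A prescribed pair of symbols fixes $(h,h')$, then $t$ through its coset, and then $x$. In (b), the same argument shows that the rows $(H_{t,i},M_ix+c_{t,i})_i$ satisfy Lemma 4.2(a). ∎

Whenever we use (a), the image is a hyperplane. Its cosets are distinguished by a nonzero linear form vanishing on it, whose value we call the *label*. When a construction has symmetries, we check one column pair from each orbit.

## 5. Affine difference matrices

Apply Lemma 4.3(b) with the following parameters and the arrays in Appendix A.

| $n$ | $w$ | $S$ | $V$ | $X$ | $M_ix$ |
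|---|---|---|---|---|---|
| 45 | 8 | $\mathbb Z_5$ | $\mathbb F_3^2$ | $\mathbb F_3$ | $a_ix$, $a=(1,3,6,5,4,2,8,7)$ |
| 72 | 9 | $\mathbb F_8$ | $\mathbb F_3^2$ | $\mathbb F_3$ | $a_ix$, $a=(0,1,2,3,4,6,5,7,8)$ |
| 80 | 11 | $\mathbb Z_5$ | $\mathbb F_{16}$ | $\mathbb F_4$ | $a_ix$, $a=(0,1,15,10,12,8,11,3,2,13,7)$ |
| 96 | 12 | $\mathbb Z_3$ | $\mathbb F_2^5$ | $\mathbb F_2^3$ | see Appendix A |
| 144 | 15 | $\mathbb F_3^2$ | $\mathbb F_{16}$ | labels $<8$ | $ix$ |
| 192 | 10 | $\mathbb Z_3$ | $\mathbb F_{64}$, $\theta^6=\theta+1$ | labels $<16$ | $ix$ |
| 288 | 18 | $\mathbb F_3^2$ | $\mathbb F_{32}$, $\theta^5=\theta^2+1$ | labels $<16$ | $ix$ |
| 324 | 12 | $\mathbb F_2^2$ | $\mathbb F_{81}$, $\theta^4=2\theta+1$ | labels $<27$ | $ix$ |

Here $ix$ is the product with the field element labelled $i$. Injectivity is automatic except at order 96, where it is part of the finite check. The coset condition is verified by substitution, as described in Section 3.

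## 6. Binary coarse arrays for orders 50 and 98

We apply Lemma 4.3(a) with $S=\{0,1\}$ and nine columns, numbered $3g+i$ for $g,i\in\mathbb Z_3$. Each seed lists its coarse bits and then its offsets, writing $uv$ for $(u,v)$.

### 6.1 Order 50

Let $X=\mathbb F_5^3$, with coordinates indexed modulo 3. For either bit, columns $i$, $3+i$ and $6+i$ use the maps
$$(x_{i+1}-x_i,\ x_i+x_{i+2}),\qquad(x_{i+1},\ 2x_i+x_{i+2}),\qquad(x_i,\ 2x_{i+1}+x_{i+2}).$$
Their nine kernels are distinct lines, which gives injectivity.

Consider two operations on rows. The first sends column $(g,i)$ to $(g,i+1)$. The second sends it to $(-g,-i)$ and applies $(u,v)\mapsto(-u,u+v)$ when $g=0$. Both preserve the system of maps, up to a permutation of the $x_i$. They generate 20 rows from these seeds:

```
000000000   10 10 10 12 12 12 40 40 40
001001111   33 41 33 23 11 10 41 40 00
001110110   14 40 03 02 30 00 30 02 00
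011011100   00 42 14 11 11 01 44 00 00
111001001   31 24 00 10 00 00 00 10 00
```

There are eight orbits of column pairs. Their label forms, as coefficients of $(u,v,u',v')$, are:

| Pair | 0,1 | 3,4 | 0,3 | 0,4 | 0,5 | 3,6 | 3,7 | 3,8 |
|---|---|---|---|---|---|---|---|---|
| Form | 0144 | 4143 | 1441 | 3231 | 4311 | 2134 | 1040 | 1144 |

In each case, the five rows with a given pair of bits have labels $0,\ldots,4$.

### 6.2 Order 98

Let $X=\mathbb F_7\times\mathbb F_7^2$. Column $(g,i)$ maps $(y,z)$ to $yW+z$, where $W=(4^i,4^g)$ for bit 0 and $W=(4^{i+1},3\cdot4^g)$ for bit 1. These 18 vectors are distinct, so injectivity holds, and the label is $\det(W-W',c-c')$.

Let $(r,s)\in\mathbb Z_3^2$ translate the columns and multiply offsets by $\operatorname{diag}(2,4)^{s-r}$. Up to a common scalar, the vectors $W$ transform in the same way. The following seeds generate 28 rows:

```
000000000   52 31 64 64 52 31 31 64 52
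111000000   55 36 63 45 16 23 32 61 54
111000000   62 51 34 00 00 00 14 22 41
100100100   34 46 33 51 25 56 62 13 65
011011100   10 33 31 41 33 01 66 03 00
101110110   13 02 66 41 22 01 00 00 00
```

Only the pairs $(0,1),(0,3),(0,4),(0,5)$ need checking. In each, the seven rows with a given pair of bits have labels $0,\ldots,6$.

## 7. The Golay code and orders 54, 162 and 486

The polynomial $Z^5+Z^4-Z^3+Z^2-1$ is an irreducible factor of $Z^{11}-1$ over $\mathbb F_3$. Let $\omega\in\mathbb F_{243}$ be a root. The sequences indexed by $\mathbb Z_{11}$ that satisfy
$$x_{i+5}=x_i-x_{i+2}+x_{i+3}-x_{i+4}$$
form the five-dimensional ternary Golay code $C$. One of them is
$$h_i=-\operatorname{Tr}(\omega^i),\qquad h=11011100010.$$

We apply Lemma 4.3(a) to Paley's binary array, which consists of the zero row and the eleven shifts of $h$. The zero row has zero offsets. The other rows are the shifts of one row $(h_i,c_i)_i$.

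By cyclic symmetry we need only columns $0,k$ with $1\le k\le5$. Write $L_k(i)$ for the label of $(c_i,c_{i+k})$. Grouping the indices $i$ by $(h_i,h_{i+k})$ gives:

| $k$ | 00 | 01 | 10 | 11 |
|---|---|---|---|---|
| 1 | 6, 7 | 2, 8, 10 | 1, 5, 9 | 0, 3, 4 |
| 2 | 6, 8 | 2, 7, 10 | 0, 4, 5 | 1, 3, 9 |
| 3 | 7, 10 | 2, 6, 8 | 3, 4, 5 | 0, 1, 9 |
| 4 | 2, 6 | 7, 8, 10 | 3, 4, 9 | 0, 1, 5 |
| 5 | 2, 8 | 6, 7, 10 | 1, 3, 5 | 0, 4, 9 |

The coset condition becomes:

> $(\ast)$ $L_k$ takes the values $1,2$ on the pair in row $k$, and the values $0,1,2$ on each triple.

### 7.1 Order 486: one polynomial

Let $V=\mathbb F_{243}$. Column $i$ maps $(y,z)\in\ker\operatorname{Tr}\times V$ to $\omega^iy+z$. Any two columns are jointly injective. Outputs $v,v'$ in columns $i,j$ have label $-\operatorname{Tr}\big((v-v')/(\omega^i-\omega^j)\big)$.

Put
$$f(Z)=Z^3-Z^4+Z^7+Z^8,$$
and give row $t$ the offset $\omega^tf(\omega^{i-t})$ in column $i$. Here a shift also multiplies offsets by $\omega$, which does not change labels. Thus
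$$L_k(i)=-\operatorname{Tr}\frac{f(\omega^{i+k})-f(\omega^i)}{\omega^{i+k}-\omega^i}.$$

The Frobenius map gives $L_{3k}(3i)=L_k(i)$ and $h_{3i}=h_i$. Every nonzero residue modulo 11 is $\pm3^r$, so $k=1$ suffices. With $W_m(j)=h_j+\cdots+h_{j+m-1}$, expanding the quotient gives
$$L_1(i)=W_3(2i)-W_4(3i)+W_7(6i)+W_8(7i).$$
For $i=0,\ldots,10$ this is $00021221211$, which satisfies $(\ast)$.

### 7.2 Order 162: three ternary words

Let $X=C\times\mathbb F_3^2$. Column $i$ outputs
$$(a,b,p,q)=(x_i,\ x_{i+1},\ x_{i+3}+x_{i+2}-x_i+z_1,\ x_{i+3}-x_{i+2}+x_i+z_2).$$

Suppose columns $0$ and $k$ both vanish. Then $x_0=x_1=x_k=x_{k+1}=0$, $x_{k+2}=x_2$ and $x_{k+3}=x_3$. When $x_0=x_1=0$, the recurrence gives
$$(x_2,\ldots,x_8)=(\alpha,\ \beta,\ \gamma,\ 2\alpha+\beta+2\gamma,\ \alpha+\beta+2\gamma,\ 2\alpha+2\gamma,\ \beta+\gamma).$$
For each $k\le5$ the remaining equations force $\alpha=\beta=\gamma=0$, and then $z=0$. This proves injectivity.

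Take the four coordinates of the offsets $c_0,\ldots,c_{10}$ to be
$$a=00012111222,\qquad b=0,\qquad p=02112120022,\qquad q=01000010201.$$
Each form below vanishes on the image, by the recurrence. Primes refer to column $k$.

| $k$ | Label form | $L_k$ |
|---|---|---|
| 1 | $a'-b$ | 00121112220 |
| 2 | $p'-p+a$ | 12112020102 |
| 3 | $q'-q-b$ | 02010221112 |
| 4 | $q'-q+a'-a-b-b'$ | 20202112011 |
| 5 | $p'-p+b+b'$ | 10220112120 |

All five words satisfy $(\ast)$.

### 7.3 Order 54

Let $X=C$. Column $i$ with coarse bit $\varepsilon$ outputs
$$(a,b,c)=(x_i+x_{i-1},\ x_i-x_{i+6},\ x_{i+\varepsilon}).$$
For $k=1,\ldots,5$, the forms $a,b,a',b'$ vanish together on a line. It is spanned by the codeword beginning $21101$, $12101$, $01121$, $11212$, $22121$, respectively. On this line $x_0,x_1$ are both nonzero, except when $k=3$, where $x_3,x_4$ are. This proves injectivity for all bits.

Take the offsets $a=22220111101$, $b=11202221000$, $c=22111120000$. The label forms, as coefficients of $(a,b,c,a',b',c')$, now depend on the bits.

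| $k$ | 00 | 01 | 10 | 11 | $L_k$ |
|---|---|---|---|---|---|
| 1 | 002102 | 222222 | 001002 | 221122 | 11120221200 |
| 2 | 202221 | 020021 | 001201 | 020021 | 10022022111 |
| 3 | 211220 | 211220 | 211111 | 202121 | 21112002201 |
| 4 | 201021 | 112201 | 221111 | 122111 | 20210112120 |
| 5 | 002021 | 012001 | 102101 | 112111 | 20121120201 |

Again $(\ast)$ holds.

## 8. Order 482: a consequence of orders 50 and 54

Wilson [W, Theorem 2.3] proved that, for $0\le u\le t$,
$$N(mt+u)\ge\min\{N(m),\,N(m+1),\,N(t)-1,\,N(u)\}.$$
Since $482=8\cdot54+50$, we obtain $N(482)\ge\min\{7,8,8,7\}=7$.

## 9. Small orbit certificates

Order 85 uses Lemma 4.2(a). The other four orders use Lemma 4.2(b).

### 9.1 Order 22

Work in $\mathbb Z_{21}$ with one new symbol, and let $T(a,b,c,d,e,f)=16(c,a,b,f,d,e)$. Take the three images under $T$ of each row on the left, and each row on the right once.

```
∞  0  0  0  1  4        0 11 19  7 18  5
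0  1  4  ∞ 14 14        0 18 12  6  9 15
0  6 16  3 11  8        0  3  9  8  5 20
0  4  6 16 12  3        0  2 13 17  1 18
0  7 11 14  3 17        0  5  1 18 20 10
0 10  3  0  7 11
```

The rows on the right are fixed by $T$ up to translation. So it suffices to check the pairs $(0,1),(3,4),(0,3),(0,4),(0,5)$. Each has differences $0,\ldots,20$.

### 9.2 Order 60

Work in $\mathbb Z_{26}\times\mathbb Z_2$, writing $t+26e$ for $(t,e)$. Define $(T_jv)_i=v_{i\oplus2^j}+c_{j,i}$, where $\oplus$ is bitwise XOR and
$$c_0=0,\qquad c_1=(26,39,0,13,26,39,0,13),\qquad c_2=(39,13,39,13,0,26,0,26).$$
Up to translation of rows, $T_0,T_1,T_2$ are commuting involutions.

Take the four images of $(0,0,14,14,16,16,9,9)$. Take also the eight images of each row $(\infty_h,0,b_h)$, where the eight vectors $b_h$ are:

```
40 45 26 28 38 39     23 39 29  5 26 32     13  5 30 13 22 41
33 43 22 14 33  8     47 50 21 25  1  3     16 22 11 33 37 49
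32 34 31 37  2 20     24 10 20  4 21 25
```

Only the seven pairs $(0,j)$ need checking. Each gives all 52 differences.

### 9.3 Order 74

Work in $\mathbb Z_{67}$, where $\rho=29$ has order 3. Index the columns by the quaternions $1,i,j,k,-1,-i,-j,-k$. Let $\sigma$ multiply the entries by $\rho$ and move the columns by $i\to j\to k\to i$.

Seven seeds, all fixed by $\sigma$, are $(\infty_h,x,\rho x,\rho^2x,0,y,\rho y,\rho^2y)$ with
$$(x,y)=(1,35),(29,50),(39,19),(59,52),(10,40),(43,7),(25,3).$$
Three more are $(0,33,37,60,5,21,23,43)$ and its images under $\sigma$. Permute the columns of each seed by all eight left multiplications, and add the zero row.

Column pairs fall into two orbits. For $\{1,-1\}$, the nonzero differences are the multiples by $\pm1,\pm\rho,\pm\rho^2$ of
$$34,\ 21,\ 20,\ 7,\ 30,\ 36,\ 22,\ 5,\ 12,\ 14,\ 17,$$
and these numbers represent the eleven cosets of that subgroup. For $\{1,i\}$, direct subtraction gives $0,\ldots,66$.

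### 9.4 Order 85

The group $\{\pm1,\pm47\}$ has 21 orbits of size four on the nonzero residues modulo 85. Consider the cycles
$$(6,7,33,68,53,5,16),\quad(36,40,48,76,67,43,23),\quad(38,44,56,73,30,63,60).$$
Their 21 entries represent each orbit once. So do their 21 differences at each of the cyclic distances 1, 2 and 3. Take every rotation of every multiple of each cycle by this group, prefix a zero, and add the zero row.

### 9.5 Order 90

Let $K=\mathbb F_3(u,v)$ with $u^2=-1$ and $v^2=1+u$. Label its elements using the basis $1,u,v,uv$. The element $\beta=31$ has order 10. Put $\alpha=-\beta$, $W=\mathbb F_3+\mathbb F_3v$ and
$$(z_1,\ldots,z_9)=(54,59,47,51,0,69,13,4,40).$$

Columns are indexed by $c\in\mathbb Z_{10}$. For each $y\in W$ take the row $(y\beta^c)_c$. For each $y\in W$ and $t\in\mathbb Z_{10}$, take the row with $\infty_y$ in column $t$ and $\alpha^t(y\beta^{c-t}+z_{c-t})$ elsewhere. Shifting the columns and multiplying by $\alpha$ permutes these rows.

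In columns $0,d$, the differences divided by $1-\beta^d$ fill $W$ and its translates by
$$\alpha^t(z_{-t}-z_{d-t})/(1-\beta^d),\qquad t\ne0,d.$$
Label a coset of $W$ by its coefficients of $u$ and $uv$. For $d=1,\ldots,5$ the eight translates have labels $46321758$, $47651823$, $63748152$, $32856417$, $27341568$. So every difference occurs once.

## 10. Relative difference matrices for orders 78 and 92

Let $p=11$ or $13$. Choose $\nu\in\mathbb F_p$ with $\chi(-\nu)=-1$, a map $U:\mathbb F_7\to\mathbb F_p$, and elements $b_{\varepsilon,s}\in\mathbb F_p$ as follows. Put $U_+=U$ and $U_-=\nu U$.

| $p$ | $\nu$ | $U(0),\ldots,U(6)$ | $b_{+,0},b_{+,1}$ | $b_{-,0},b_{-,1}$ |
|---|---|---|---|---|
| 11 | 1 | 6, 9, 5, 10, 3, 8, 2 | 0, 4 | 1, 7 |
| 13 | 2 | 2, 3, 6, 7, 9, 10, 11 | 0, 1 | 0, 2 |

Rows are indexed by $\varepsilon=\pm1$, $a\in\mathbb F_7$ and a nonzero square $m\in\mathbb F_p$. The nine columns $T_t$ ($t\in\mathbb F_7$) and $B_s$ ($s=0,1$) have entries in $\mathbb F_7\times\mathbb F_p$:
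$$T_t=\big(\varepsilon(a+\varepsilon t)^2,\ mU_\varepsilon(a+\varepsilon t)\big),\qquad B_s=\big(\varepsilon(2sa-s^2),\ mb_{\varepsilon,s}\big).$$
The first components form the classical quadratic difference matrix of index two [J].

We claim that in any column difference, each first component arises from two pairs $(\varepsilon,a)$, whose second components have opposite characters. Varying $m$ then gives every nonzero second component once. Lemma 4.2(c), with $K=\mathbb F_7\times\{0\}$, then gives $N(7p+1)\ge7$.

* For $T_t-T_{t'}$, the first component is $(t-t')(2a+\varepsilon(t+t'))$. It agrees at $(+,a)$ and $(-,a+t+t')$. The second components there have ratio $-\nu$, a nonsquare.
* For $B_1-B_0$, the first component is $\varepsilon(2a-1)$. The differences $b_{\pm,1}-b_{\pm,0}$ have opposite characters.
* For $T_t-B_s$, the first component is $\varepsilon(a+\varepsilon t-s)^2+2st$, and $-1$ is a nonsquare modulo 7. So $\chi(U_\varepsilon(x)-b_{\varepsilon,s})$ must change sign between $x=s+h$ and $x=s-h$ for $h\ne0$. At $x=s$ it must change sign with $\varepsilon$.

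The last requirement can be read from the following signs, listed for $x=0,\ldots,6$.

```
          s=0, ε=+    s=0, ε=-    s=1, ε=+    s=1, ε=-
p = 11    -++-+--     +-++--+     -++--++     --++-+-
p = 13    -+--++-     +-++--+     +----++     -++++--
```

## 11. Order 225: triangular maps

On $\mathbb Z_{15}$ let $I$ be the identity, and let $B,C$ have the value lists
$$B=(0,4,6,8,13,3,5,14,1,10,12,2,7,9,11),$$
$$C=(0,12,10,13,7,6,4,1,14,11,9,8,2,5,3).$$
Any two of $0,I,B,C$ differ by a permutation. To a word $f_1f_2f_3f_4$ attach the column $(x,y)\mapsto(f_1(x)+f_2(y),\,f_3(x)+f_4(y))$. Use the ten words
$$BBII,\ CIIB,\ 0BBB,\ 0ICI,\ 0CI0,\ BIB0,\ BCCB,\ CCBI,\ CBC0,\ ICIC.$$

If two words agree in exactly one place, their difference is triangular and hence bijective. This covers every pair among the first nine words, which form a copy of the tetracode. It also covers four of the pairs containing $ICIC$.

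The difference $ICIC-0CI0$ is $(x,C(y))$. The remaining words $0BBB$, $0ICI$, $BIB0$, $CBC0$ share with $ICIC$ exactly one of the equalities $f_1=f_3$ and $f_2=f_4$. Subtracting the two components of the difference therefore determines one variable, and either component then determines the other. Lemma 4.2(a) gives nine MOLS.

## 12. Selected points in projective planes

**Lemma 12.1 (after [BSP, WZ]).** *Let $S$ be a set of $n$ points in a projective plane. Suppose every line meets $S$ in at most one point or in a prime-power number of points at least $k+2$, except that lines through one fixed point of $S$ may meet it in a prime-power number $k+1$. Then $N(n)\ge k$.*

*Proof.* Take $w=k+2$. On each intersection of size at least $w$, use the field rows of Section 4 that cover pairs of distinct points. The holes are the exceptional intersections and the singletons outside them. Apply Lemma 4.1. ∎

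The *size* of a line is the number of selected points on it. The plane is Desarguesian except at order 456.

### 12.1 Complements of even sets in the plane of order 16

This plane has 273 points, and 17 on each line.

**Order 183.** Remove the 90 affine points with $xy\in\{10,\ldots,15\}$. A line $y=mx+b$ with $mb\ne0$ meets $xy=c$ twice if $\operatorname{Tr}(mc/b^2)=0$, and otherwise not at all. A nonzero $\mathbb F_2$-linear form vanishes at 0 or 4 points of the affine hyperplane $\{8,\ldots,15\}$. It therefore vanishes at 0, 2, 3 or 4 of our six values. All other lines lose 0 or 6 points. The sizes lie in $\{9,11,13,17\}$.

For the next two orders we use Denniston's theorem [D]. If $Q$ is an anisotropic binary quadratic form and $L$ is an additive subgroup of order 4, then $\{Q\in L\}$ has 52 points and meets every line in 0 or 4 points. We remove the symmetric difference of two such arcs $A,B$.

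**Order 175.** Let $A=\{x^2+xy+8y^2\in\{0,1,2,3\}\}$, and let $B$ be its image under $[X:Y:Z]\mapsto[Z:2X:Y]$. The 48 affine points of $B$ satisfy $13y^2+9y+8\in\{x^2,2x^2,3x^2\}$. Substitution shows that only $(6,14),(7,3),(12,10)$ lie in $A$, and these are not collinear. So 98 points are removed, and each line loses 0, 4, 6 or 8 of them.

**Order 207.** With $\mathbb F_4=\{0,1,6,7\}$, put
$$A=\{x^2+xy+8y^2\in\mathbb F_4\},\qquad B=\{4(x^2+xy+14y^2)\in\mathbb F_4\}.$$
The ratio of the two forms lies in $\mathbb F_4$ exactly on the six lines $x=ty$ with $t\in\{0,1,6,7,8,9\}$. Each of these lines meets $A$ and $B$ in the same four points. Hence $|A\cap B|=19$, and 66 points are removed.

Let $s_\ell$ be the number of points removed from the line $\ell$. It is even, and counting points and pairs gives
$$\sum_\ell(s_\ell-4)(s_\ell-6)=66\cdot65-9\cdot66\cdot17+24\cdot273=24\cdot31.$$
Every term is nonnegative. So if 31 lines have $s_\ell=0$, all the others have $s_\ell\in\{4,6\}$.

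Each arc meets 221 lines, and $(52^2+16\cdot19)/16=188$ lines meet both. Thus $273-442+188=19$ lines miss both arcs. We found six more lines with $s_\ell=0$ above.

Finally, the line $5x+3y=1$ contains four common points, at $x/y=0,7,8,9$. Both arcs are invariant under scaling by $\mathbb F_4^*$ and under $x\mapsto x+y$, and this line has six images. The total is 31, so the sizes are 11, 13 and 17.

### 12.2 Ray selections

Let $q$ be odd. The ray of direction $d$ consists of the points $(r,dr)$ with $r\ne0$, or $(0,r)$ if $d=\infty$. Give it a weight $b_d\in\{0,1,2\}$, making it *empty*, *half* or *full*. A half ray has a sign $e_d=\pm1$ and keeps the points with $\chi(r)=e_d$. Put $e_d=0$ on the other rays. Let $i_d\in\{0,1\}$ record whether the point at infinity in direction $d$ is selected.

The line $y=dx+b$ with $b\ne0$ meets ray $j$ at $r=b/(j-d)$, and the vertical ray at $r=b$. Hence a line of direction $d$ that misses the origin has size
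$$\frac{H-b_d\pm T_d}{2}+i_d,\tag{1}$$
where $H=\sum_j b_j$ and
$$T_d=e_\infty+\sum_{j\in\mathbb F_q}e_j\chi(j-d),\qquad T_\infty=\sum_{j\in\mathbb F_q}e_j.$$
The remaining lines are counted directly.

**Orders 328 and 335.** Write $\mathbb F_{25}=\mathbb F_5(\alpha)$ with $\alpha^2=3$, so that $\operatorname{Nm}(u+v\alpha)=u^2+2v^2$. The sum $\sum_u\chi(u+v\alpha)$ is 4 for $v=0$ and $-1$ otherwise. Therefore, if $e_{u+v\alpha}=g(v)$ and $e_\infty=\sum_v g(v)$, then $T_d=5e_d$ for every $d$.

Take $g=(1,0,0,0,0)$, giving 6 half rays, or $g=(0,1,1,-1,-1)$, giving 20. Make any 10, respectively 3, of the other rays full, so that $H=26$. Select the points at infinity of all nonempty rays, and omit the origin.

This gives 328 or 335 points. Formula (1) gives sizes 11, 13 and 16. Lines through the origin have size 0, 13 or 25, and the line at infinity has size 16 or 23.

**Order 442.** Write $\mathbb F_{27}=\mathbb F_3(\beta)$ with $\beta^3=\beta+1$. The nonzero squares are the powers of $\beta$. Let $W=\mathbb F_3+\mathbb F_3\beta$ be the set of half-ray directions, with $e_{u+v\beta}=1,1,-1$ for $v=0,1,2$.

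The sum $\sum_{u\in\mathbb F_3}\chi(z+u)$ equals $0,3,-3$ at $z=0,\beta,-\beta$, and equals $\pm1$ on $\pm\beta^2+W$. Hence $T_d\in\{0,\pm6\}$ on $W$, $T_d=\pm1$ in the other 18 finite directions, and $T_\infty=3$.

Make any 12 of those 18 rays full. Select their points at infinity and the vertical one, and omit the origin. Then $H=33$ and $n=33\cdot13+13$. Formula (1) gives sizes 13, 16, 17 and 19. The other lines have size 0, 1, 13 or 27.

**Order 494.** For $q=31$, take $e_d=1$ on $\{2,4,9,12,17,23,25,26,28\}$ and $e_d=-1$ on $\{0,1,3\}$. Then $T_\infty=6$, and $T_0,\ldots,T_{30}$ are

```
1 -1 -1 1 -1 4 -6 6 6 1 4 -4 -1 -4 -4 4 0 1 0 4 0 4 -4 1 0 -1 1 -6 1 0 -6
```

Make the vertical ray and the nine rays with $T_d=\pm4$ full. Select the origin, the vertical point at infinity, and the points at infinity of the half rays. Then $H=32$ and $n=1+32\cdot15+13$. Formula (1) gives sizes 13, 16, 17 and 19. The other lines have size 1, 13, 17, 31 or 32.

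### 12.3 Order 427: two subfield lines

In $\mathbb F_{25}$ let $T=\mathbb F_5\cup\alpha\mathbb F_5$. Select:

* the 25 nonhorizontal points at infinity;
* the 300 points with $\operatorname{Nm}y\in\{2,3\}$;
* the 96 points with $\operatorname{Nm}y=1$ and $x\notin T$;
* the 6 points with $\operatorname{Nm}y=4$ and $x=0$.

Horizontal lines and the line at infinity have size 0, 1, 16 or 25. Vertical lines have size 13 or 19, and they all pass through one selected point.

A line $x=ay+b$ with $a\ne0$ and $\operatorname{Nm}a=r$ has size
$$19-\#\{t\in T:\operatorname{Nm}(t-b)=r\}+[\,r=-\operatorname{Nm}b\,],$$
where the bracket is 1 if its condition holds and 0 otherwise. The set $T$ is preserved by conjugation and by multiplication by $\alpha$, which has order 8. So we may assume $b\in\{0,1,1+\alpha\}$.

For $r=1,2,3,4$ the counts are $(2,2,2,2)$, $(2,0,2,4)$ and $(3,1,3,2)$, respectively. The bracket acts at $r=4$ in the second case and at $r=2$ in the third. These lines therefore have size 16, 17 or 19, and Lemma 12.1 applies with $k=12$.

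### 12.4 Sixteen curves over $\mathbb F_{27}$

For $E_+,E_-\subset\mathbb Z_{13}$ of total size ten, put
$$E=\{\beta^k:k\in E_+\}\cup\{-\beta^k:k\in E_-\},\qquad A=\mathbb F_{27}^*\setminus E.$$
The set $xy\in A$ has 416 points. Counting roots of quadratics, a line $y=mx+b$ with $mb\ne0$ meets it in $15-J(m/b^2)$ points, where $J(t)=\sum_{c\in E}\chi(1+tc)$. All values of $J$ are sums of terms from the following table.

```
k            0 1 2 3 4 5 6 7 8 9 10 11 12
χ(1+β^k)     - + - + + - - - - + +  -  +
χ(1-β^k)     0 - - - + - - + + - +  +  +
```

**Order 430.** Take $E_+=\{0,7,8,11\}$ and $E_-=\{1,2,3,5,6,9\}$. Add the origin and the points at infinity of nonsquare slope.

The set $E$ is Frobenius invariant, so only $k=0,1,2,4,7$ are needed. There
$$J(\beta^k)=-10,2,2,-1,-1,\qquad J(-\beta^k)=3,0,-3,0,0.$$
Lines of nonsquare slope gain one point, so the sizes are 13, 16, 19 and 25. The other lines have size 1, 13, 16 or 19.

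**Order 469.** Take $E_+=\{1,3,4,7,8\}$ and $E_-=\{0,4,5,6,11\}$, and add both affine axes. For $k=0,\ldots,12$,

```
J( β^k) =  1 -2  1 -2 -2 -2  4  1  1  1 -2 -2 -2
J(-β^k) = -2 -2 -8  4  4  1  1 -2 -2  1  1 -2  1
```

The sizes $17-J$ are 13, 16, 19 and 25. The other lines have size 0, 17 or 27.

**Order 456.** Use the twisted-field plane of Albert [A], with nonvertical lines $y=mx+m^3x^9+b$. It is a plane because, for $x\ne0$, the additive map $m\mapsto mx+m^3x^9$ is injective. Indeed, $(mx^4)^2=-1$ has no solution.

Take $E_+=\{0,1,3,7,8,9,11\}$ and $E_-=\{2,5,6\}$. Select the points with $x^3y\in A$, the affine axis $x=0$, and the points at infinity of nonzero square slope. Horizontal lines, vertical lines and the line at infinity have size 1, 13, 16, 17 or 27.

The selection is preserved by Frobenius and by $(x,y)\mapsto(\lambda x,\lambda^{-3}y)$. The latter sends the line $(m,b)$ to $(\lambda^{-4}m,\lambda^{-3}b)$. This leaves twelve lines, whose sizes are found by substituting $x=\pm\beta^k$:

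| $b$ | $0$ | $1$ | $\beta$ | $\beta^2$ | $\beta^4$ | $\beta^7$ |
|---|---|---|---|---|---|---|
| $m=1$ | 16 | 23 | 17 | 13 | 19 | 19 |
| $m=-1$ | 19 | 17 | 17 | 19 | 13 | 16 |

Lemma 12.1 now gives all eleven bounds of this section, completing the proof of Theorem 2.1. ∎

## Appendix A. Finite data for Section 5

These are Rosin's certificates; [R] gives the earlier sources of the coarse arrays. In an unspaced string each character is one entry, with $\mathtt A=10,\ldots,\mathtt V=31$.

**Order 45.** Each row is $H$ followed by $c$.

```
00000000 00000000    01401422 00155272    03231244 04104731
00043223 08762343    02132321 00476386    03414310 03455831
00322434 06224630    02241014 03403848    04033113 07650352
01223301 02251015    02424130 02744002    04102041 01528371
01340142 08525740    03114403 00383421    04310232 04031061
```

**Order 72.** In $\mathbb F_8$ with $\theta^3=\theta+1$, let $f$ have the value list $(1,6,3,0,7,5,2,4)$. Seed $x$ has coarse entries $0$, $x$, and $\theta^jf(\theta^{-j}x)$ for $0\le j\le6$. The offsets for $x=0,\ldots,7$, in reading order, are

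```
534330250  007700710  785100447  627360727
821100450  824450765  705320450  762740445
```

Apply the following operation zero, one and two times to each seed. Move column $2+j$ to $2+(2j\bmod7)$, and replace each coarse entry $h$ by $7h^2$. Replace the offset $(u,v)$ in column $i$ by $(u+v,v+i)$ if $i<3$, and by $(u+v,v)$ otherwise.

**Order 80.** Each seed is $H$ followed by $c$. It gives five rows: repeatedly rotate both blocks of five columns one place left and multiply the offsets by $\theta^3$.

```
0 23244 22320   0 0BC52 0DAAE
0 01441 31011   0 5D52F BECAE
0 10013 30442   0 701A2 67BC9
0 23320 30144   0 CED5C CB25A
```

**Orders 96 and 192.** At order 96, the three columns of $M_0,\ldots,M_{11}$ are

```
2G8 RH2 L4D FVP V6N 68O JB9 DP4 B2R 4OG N96 TLH
```

Order 192 uses the first ten columns of $H$.

```
H              c (96)         c (192)
000000000000   9EJSC9NQU9LA    0 31 26 48  8 39 45 54 32  0
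000011112222   PMQDKPUBFPSI   10 32 23 14 38 20 61 28 16  0
001201220112   LMR8NN0M7EJP   36 37 52 22 59 10 29 38 16  0
002102121021   D7HBOFEJ0UFE   10 53  0 19  4 14 42 52 16  0
012021022101   BOALAQB0DFH3   62 35  9 27 21 33 62  6  0  0
012100212210   SCD05BHFNDCO   63  2 15  3 30 14 11  6  0  0
010222011012   CPN5KJV8KL0L   62 31 10 38  0  2  0 32  0 32
011220100221   T0UVRV79UMGB    1  4  0  0 48 49  1 16 32 20
021012202011   RT39DIGQRVQ0    1  0 32 25  3 19 20 22 49 28
021110021202   JJ0IPAL38NTI    0 32 56 55 25 50 19 50 23 41
022212110100   HVAKTHEIMHCR    0 48 29 36 59 25 53 56 45 34
020121201120   KFGS0RST9T5V    0 16 49  0 60 42 12 55 56 14
```

**Orders 144 and 288.** On $\mathbb F_3^2$ put $P(a,b)=(a^2+b^2,2ab+2b^2)$ and $J(a,b)=(b,a+2b)$. Let $Q_{u,v}=P(u-v)$, with $u,v$ in label order, and
$$H=\begin{pmatrix}Q&JQ\\-Q&J^2Q\end{pmatrix}.$$
Order 144 uses the first fifteen columns.

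```
c (144)           c (288)
000000000000000   000000000000000000
0008CE657FCDA3F   000000000G14G844GG
080DBB59D3EC54A   0G458RL48SO4EBPARC
083B10AFC24A5F2   0G5OTFFJ6L7VHJG33L
00D31F35CB1134E   000UO4RIRUMFET52OT
0043434958286F8   0G9S7HAM7UJCVVJ96M
08F9845EF63E799   0GQQGEBE1HRO6E6QER
08BE93188C1E13E   001INMFU19JC2ICFVF
08C331F7CCC6269   0GQKK61U72GQEHHVIM
083C8DD4B7C6BAD   0GF1ITFQKV4T96DJPD
0812811CACDBF50   0GTH3F8BGQ99VK8HKQ
00BE2133DACB4A5   00VP9NLQN7J9CAP6N9
00FBD2E72BC8B59   0GNBIQJD9S018DRQPT
00055D7C0D3ED7F   00SBBC9HG9MAQ9CKUS
004C64723579507   00FM6EUJNK23R702SB
0871F246F4DD325   0GQFO0SPS28BS76PE0
006ED0DB30BFCD6   0031MT5HSQ5H7KJHK2
082C958C9978D5C   00S7Q5EESSLS2P573B
```

**Order 324.**

```
H              c
000111222333   59 56 68 73  6  1 56 48  5 30 27 0
000222333111   55 27 22  4 58 21 65 61 60 66  0 0
000333111222   56 21 51 80 58 27 28 57 24  0 54 0
123123123123   61 75 18 29 74  1 64 54 34 48 54 0
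123231231231   50 57 53 19 32  2 74 29  4 24 54 0
123312312312   74 53 44  3 47 71 66 25  6 12 54 0
231123231312   43 36 40 77 54 68 29 74 19 48 27 0
231231312123   76 24 32 33  4  4 32 20 48 78 27 0
231312123231   49 15 66 65 45  2  0 52 43 60  0 0
312123312231   38 76  1 16 69 41 67 65 42 48 27 0
312231123312   75 34  4 72 75 11  2 67  9 54  0 0
312312231123    0  0  0  0  0  0  0  0  0  0  0 0
```

## References

[A] A. A. Albert, Generalized twisted fields, *Pacific J. Math.* 11 (1961), 1–8.

[AC] R. J. R. Abel and Y. W. Cheng, Some new MOLS of order $2^np$ for $p$ a prime power, *Australas. J. Combin.* 10 (1994), 175–186.

[BSP] R. C. Bose, S. S. Shrikhande and E. T. Parker, Further results on the construction of mutually orthogonal Latin squares and the falsity of Euler's conjecture, *Canad. J. Math.* 12 (1960), 189–203.

[D] R. H. F. Denniston, Some maximal arcs in finite projective planes, *J. Combin. Theory* 6 (1969), 317–319.

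[G] M. Greig, Designs from projective planes and PBD bases, *J. Combin. Des.* 7 (1999), 341–374.

[J] D. Jungnickel, On difference matrices, resolvable transversal designs and generalized Hadamard matrices, *Math. Z.* 167 (1979), 49–60.

[R] C. D. Rosin, Improved lower bounds for mutually orthogonal Latin squares (MOLS) at 33 orders, arXiv:2611.16299 (2026).

[W] R. M. Wilson, Concerning the number of mutually orthogonal Latin squares, *Discrete Math.* 9 (1974), 181–198.

[WZ] W. D. Wallis and L. Zhu (1983), the common-center filling method, as cited in [R].
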